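\documentclass{llncs}
\usepackage{times,enumerate,amsmath,amssymb}

\newcommand{\opt}{\text{\sc opt}}
\newcommand{\BPP}{{\rm BPP}}
\newcommand{\BPL}{{\rm BPP$_{\rm len}$}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hw}{\hat w}
\newcommand{\done}{\hspace*{\fill}$\Box$}

\begin{document}

\title{Online Bin Packing with Parallel Packings:\\ Constant Advice Beats 4/3 and Matches Sublinear Advice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In online bin packing, items arrive one at a time and have to be placed in as few unit bins as possible. We study algorithms that keep a constant number of packings and return the best one. Equivalently, they receive a constant number of advice bits. Boyar, Kamali, Larsen and L\'opez-Ortiz conjectured that $o(n)$ advice bits suffice for a competitive ratio below $4/3$ on sequences of $n$ items. The best known ratio was $1.47012+\eps$.

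We prove the conjecture in a stronger form: for any $\eps>0$, a constant number of packings suffices for a ratio of $9/7+\eps$. We also show that constant advice is as powerful as sublinear advice. Every $\rho$-competitive algorithm with $o(n)$ advice bits can be turned into a $(\rho+\eps)$-competitive algorithm with a constant number of packings. Finally, we raise the lower bound for sublinear advice from $4-2\sqrt2\approx1.172$ to $(1+\sqrt2)/2\approx1.207$. Our algorithms build on the guessing schemes that Albers and Hellwig designed for makespan minimization with parallel schedules.
\end{abstract}

\section{Introduction}

Bin packing is one of the oldest problems in online computation. A sequence of items $\sigma=x_1,\ldots,x_n$ with sizes in $(0,1]$ is to be placed in a minimum number of bins of capacity~1. An online algorithm has to choose a bin for $x_t$ before it sees $x_{t+1}$, and it cannot revise the choice. No such algorithm has an asymptotic competitive ratio below $1.54278$~\cite{BBDEL2}.

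A little information about the input breaks this barrier. Boyar et al.~\cite{BKLL} obtained a ratio of $3/2$ with $O(\log n)$ bits of advice and a ratio of $4/3+\eps$ with $2n+o(n)$ bits. In their concluding remarks they conjectured that sublinear advice suffices for ratios smaller than $4/3$. To our knowledge, the best ratio achieved since then with sublinear advice is $1.47012+\eps$, due to Angelopoulos et al.~\cite{ADKRR}. Their algorithm reads only a constant number of bits. This raises a second question, namely whether anything is gained by going from $O(1)$ to $o(n)$ bits.

In this paper we answer both questions. Our starting point is the work of Albers and Hellwig~\cite{AH} on makespan minimization. They build one schedule for each guess on the frequencies of a few job classes. The guesses are restricted to a coarse grid, so that their number is constant, and a small reserve of machines absorbs the error. The unknown scale of the input is tracked by a constant number of staggered geometric guesses.

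In scheduling, the classes can be fixed size intervals because enlarging all jobs slightly has little effect on the makespan. In bin packing, an arbitrarily small enlargement can raise the optimum by a constant factor. We therefore let the classes evolve. The input is cut into a constant number of blocks, and the classes of each block are defined in terms of the exact sizes seen in earlier blocks. Only frequencies are guessed, never sizes.

\smallskip
{\bf Problem definition:} In {\em Bin Packing with Parallel Packings (BPP)\/} an algorithm is a finite family of deterministic online algorithms, each of which builds its own packing of $\sigma$. Its cost is the smallest number of nonempty bins in any of these packings. An {\em algorithm with advice\/} builds one packing, but may read bits from a tape prepared with knowledge of $\sigma$. Its advice complexity $b(n)$ is the largest number of bits read on any input with at most $n$ items. Thus $b$ bits correspond to $2^b$ packings. As is customary in this model, running time is not restricted. An algorithm is {\em $\rho$-competitive\/} if its cost is always at most $\rho\cdot\opt(\sigma)+O(1)$, where $\opt(\sigma)$ is the optimum number of bins.

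We also use a variant \BPL, in which an integer $\nu\ge n$ is given in advance and all items have size at least $\eta$. We call $\rho$ {\em attainable\/} for \BPL\ if, for all $\eta,\zeta>0$, there are constants $k$ and $\nu_0$ with the following property. For every $\nu\ge\nu_0$, some algorithm with at most $k$ packings has cost at most $\rho\cdot\opt(\sigma)+\zeta\nu$ on all such inputs $\sigma$.

\smallskip
{\bf Our contribution:} In Section~\ref{sec:red} we reduce \BPP\ to \BPL, and in Section~\ref{sec:guess} we set up the guessing scheme. In Section~\ref{sec:sim} we show that every ratio achievable with sublinear advice is attainable for \BPL. In Section~\ref{sec:97} we show that $9/7$ is attainable. Section~\ref{sec:bpp} draws the consequences. There is a $(9/7+\eps)$-competitive algorithm with constant advice, which proves the conjecture of~\cite{BKLL}. Moreover, there is a threshold $\rho^*$ such that constant advice suffices for every ratio above $\rho^*$, whereas $\Omega(n)$ bits are necessary for every ratio below it. In Section~\ref{sec:lb} we prove a lower bound. Altogether
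$$1.2071<\frac{1+\sqrt2}{2}\ \le\ \rho^*\ \le\ \frac97<1.2858 .$$
We do not determine the exact value of $\rho^*$. The number of packings used by our algorithms is independent of the input but grows very quickly with $1/\eps$.

\smallskip
{\bf Related work:} Without advice, Balogh et al.~\cite{BBDEL1} achieved a ratio of $1.57829$; see~\cite{Ma} for a recent slight improvement. Fekete et al.~\cite{FGKS} studied bin packing with few parallel packings. They obtained $1.5406$ with eleven packings, and their ratio tends to $3/2$ as the number grows. With $O(\frac1\eps\log\frac1\eps)$ bits per item, a ratio of $1+\eps$ is possible~\cite{RRS}. When the sizes come from a fixed finite set, predicted frequencies can be used to reserve space for future items~\cite{AKS}.

The lower bound for sublinear advice was raised from $9/8$~\cite{BKLL} to $7/6$~\cite{ADKRR}, and then to $4-2\sqrt2$ by Mikkelsen~\cite{Mi}. He also showed that sublinear advice and randomization are equally powerful for a large class of problems, which does not contain bin packing.

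Besides the ideas of~\cite{AH}, we use linear grouping~\cite{FL}, rounding of the configuration linear program~\cite{KK}, linear hash functions~\cite{CW} and weighting arguments in the tradition of~\cite{JDUGG}. Emek et al.~\cite{EFKR} and Mikkelsen~\cite{Mi} derived lower bounds from the fact that short advice carries little information about a typical request. In Section~\ref{sec:sim} we use this fact to construct an algorithm.

\smallskip
{\bf Notation:} We use the same symbol for an item and its size. In Sections~\ref{sec:guess}--\ref{sec:97} a {\em constant\/} is a quantity that depends on neither $\nu$ nor $\sigma$, and $\nu$ is assumed to be sufficiently large compared to all constants.

\section{Reducing \BPP\ to \BPL}\label{sec:red}

We have to remove very small items and to guess the length of the input. The second step adapts the scheme by which Albers and Hellwig~\cite{AH} guess the optimum makespan.

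\smallskip
{\bf Algorithm for BPP:} Suppose that $\rho$ is attainable for \BPL. Let $0<\lambda\le1/2$, $\eta=\lambda^2$ and $0<\zeta<1$. Let $A_1(\nu),\ldots,A_k(\nu)$ be the corresponding online algorithms. For $\nu<\nu_0$ we let them open a new bin for every item.

Items smaller than $\eta$ are collected by Next Fit in containers of capacity $\lambda$. Whenever a container is started, it is passed on as an item of size $\lambda$. All other items are passed on unchanged. This produces, online, a sequence $\tau$ whose items have size at least $\eta$.

Let $h=\lceil\log_2(1/\zeta)\rceil$. Algorithm ${\cal A}^*$ keeps one packing of $\tau$ for each pair $(a,j)$ with $1\le a\le k$ and $0\le j<h$. This packing uses the guesses $\nu_i'=2^{j+ih}$, for $i\ge0$. With $\nu'_{-1}=0$, the items at positions $\nu'_{i-1}+1,\ldots,\nu'_i$ of $\tau$ are handled by a fresh copy of $A_a(\nu'_i)$ in fresh bins.

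\begin{theorem}\label{th:red}
If $\rho$ is attainable for \BPL, then for any $\eps>0$ there are $\lambda$ and $\zeta$ such that ${\cal A}^*$ is $(\rho+\eps)$-competitive. It uses a constant number $hk$ of packings.
\end{theorem}
\begin{proof}
Every container except the last is filled to more than $\lambda(1-\lambda)$. Hence $\tau$ has total size at most $\opt(\sigma)/(1-\lambda)+\lambda$. Take an optimal packing of $\sigma$, delete the items smaller than $\eta$, and add the containers by First Fit. Either no bin is added, or all bins but one are filled to more than $1-\lambda$. Thus $\opt(\tau)\le\opt(\sigma)/(1-\lambda)^2+2$.

Let $n'\le\opt(\tau)/\eta$ be the length of $\tau$, and let $\nu$ be the power of two with $n'\le\nu<2n'$. For some $j$ the final guess is $\nu$. At most $2^{-h}\nu\le\zeta\nu$ items are handled under earlier guesses, and they occupy at most that many bins. For the best $a$ the cost is therefore at most
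$$\rho\cdot\opt(\tau)+2\zeta\nu+\nu_0\le(\rho+4\zeta/\eta)\,\opt(\tau)+\nu_0 .$$
It remains to choose first $\lambda$ and then $\zeta$ small enough. \done
\end{proof}

\section{A guessing scheme for \BPL}\label{sec:guess}

This section describes the parts that our two algorithms for \BPL\ have in common.

\smallskip
{\bf Blocks:} Let $N$ be a large constant and $B=\lceil\nu/N\rceil\le2\nu/N$. The input is cut into at most $N$ {\em blocks\/} of $B$ consecutive items. An incomplete last block adds at most $B$ nonempty bins to any packing, which is negligible for large $N$. In the analysis we therefore assume that all blocks are complete.

\smallskip
{\bf Classes and groups:} Each algorithm specifies a rule that gives every item of block $i$ a {\em class\/}. The class may depend on the size of the item and on the items of blocks $1,\ldots,i-1$, but on nothing else. So it is known on arrival, and it is the same in all packings. Different blocks have different classes. The names of the classes come from a fixed set of constant cardinality $C$. A size $x$ {\em belongs to\/} a class $c$ of block $i$ if an item of size $x$ in block $i$ would be given class $c$. We write $|c|$ for the number of items of class $c$.

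When a block is complete, each of its classes $c$ is sorted by non-increasing size and cut into at most $N$ nonempty {\em groups\/} of $\lceil|c|/N\rceil$ items. The last group may be smaller. The groups are named $(c,1),(c,2),\ldots$ Let $r(g)$ be the largest size in group $g$. We will repeatedly use that {\em $r(g)$ belongs to the class containing $g$}.

Let $\sigma'$ be obtained from $\sigma$ by raising every size in every group $g$ to $r(g)$. Items keep their blocks, classes and groups. A {\em sample\/} $Y$ consists of one item from each block of $\sigma'$, chosen uniformly and independently and listed in the order of the blocks.

\begin{lemma}\label{lem:sample}
We have $B\cdot\E[\opt(Y)]\le\opt(\sigma)+O(\nu/N^{1/3})$, where the hidden constant is absolute. Moreover, $\sigma'$ can be packed in at most $B\cdot\E[\opt(Y)]$ bins so that no bin contains two items of the same block.
\end{lemma}
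\begin{proof}
The enlarged items of a group $(c,j+1)$ fit into the places of the original items of $(c,j)$. The groups $(c,1)$ contain at most $\nu/N+C$ items in total. Hence $\opt(\sigma')\le\opt(\sigma)+\nu/N+C$. Let $L=\lceil N^{1/3}\rceil$. Sort all of $\sigma'$, cut it into pieces of $\lceil\nu/L\rceil$ items, and round up within each piece. The resulting sequence $\sigma''$ has at most $L$ different sizes, and $\opt(\sigma'')\le\opt(\sigma')+\lceil\nu/L\rceil$ by the same argument.

Let $n_j$ be the number of items of the $j$-th size in $\sigma''$. The configuration linear program with demands $n_j/B$ has value at most $\opt(\sigma'')/B$. A basic optimal solution has at most $L$ positive variables. Rounding them up gives at most $\opt(\sigma'')/B+L$ bins with room for at least $n_j/B$ items of the $j$-th size, for every $j$.

The number of sampled items that have the $j$-th size in $\sigma''$ is a sum of independent indicators. Its mean is $n_j/B$ and its variance is at most $n_j/B$. So the expected number of sampled items without room is at most $\sum_j\sqrt{n_j/B}\le\sqrt{LN}$. Giving each of them its own bin, we obtain
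$$B\cdot\E[\opt(Y)]\le\opt(\sigma)+\nu/N+C+\lceil\nu/L\rceil+B(L+\sqrt{LN}),$$
which proves the first claim. For the second, permute each block of $\sigma'$ uniformly and independently. For each $j\le B$ the $j$-th items of the blocks form a sample. Packing these $B$ samples separately takes $B\cdot\E[\opt(Y)]$ bins in expectation. \done
\end{proof}

{\bf Sparsification of the guesses:} Each algorithm has a constant set of {\em actions\/}. We want to apply each action to a prescribed fraction of a class, and to do so evenly over the groups, although the group of an item is not known on arrival. Let $P$ be a prime. A {\em dispatcher\/} consists of two numbers $\mu,\mu'\in\mathbb Z_P$ and, for each class name $c$, a map $D_c$ from $\mathbb Z_P$ to the actions. It gives the $t$-th item the action $D_c(\mu t+\mu')$, where $c$ is the class of the item. For constant $P$ the number of dispatchers is constant.

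\begin{lemma}\label{lem:disp}
For any constant $\xi>0$ there is a constant $P$ with the following property. For every input and all probability distributions $p_c$ on the actions, there is a dispatcher such that, for every class $c$, group $g\subseteq c$ and action $a$, the number of items of $g$ with action $a$ is within $\xi\nu$ of $p_c(a)|g|$, and is zero if $p_c(a)=0$.
\end{lemma}
\begin{proof}
Choose $D_c$ so that each $|D_c^{-1}(a)|$ equals $Pp_c(a)$, rounded up or down. Choose $\mu,\mu'$ uniformly at random. Then $\mu t+\mu'$ is uniform, and the values for $t$ and $t'$ are independent unless $t\equiv t'\pmod P$. The groups do not depend on $\mu,\mu'$. Hence the number in question has mean within $\nu/P$ of $p_c(a)|g|$ and variance at most $\nu\lceil\nu/P\rceil\le2\nu^2/P$. For $P\ge2/\xi$, Chebyshev's inequality shows that it violates the bound with probability at most $8/(P\xi^2)$. The number of pairs $(g,a)$ is bounded by a constant independent of $P$. For large $P$ a union bound completes the proof. \done
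\end{proof}

\section{An algorithm for \BPL\ that simulates sublinear advice}\label{sec:sim}

Let ${\cal A}$ be an algorithm with sublinear advice. We construct an algorithm ${\cal A}_1$ that imitates, on the whole input, the behavior of ${\cal A}$ on a sample. A sample has at most $N$ items, and its advice is much shorter than $N$. So the advice says almost nothing about which item was drawn from a typical block. The decisions of ${\cal A}$ are then about equally suitable for the other items of that block.

\smallskip
{\bf Description of ${\cal A}_1$:} Let $b=b(N)$. Fixing the first $b$ bits of the tape yields online algorithms $A_1,\ldots,A_{2^b}$ without advice. Where a wrong tape does not lead to a legal move, we let the algorithm open a new bin. On every input with at most $N$ items, one of these algorithms is as good as ${\cal A}$.

A {\em history\/} for block $i$ is a tuple $H=(g_1,\ldots,g_{i-1})$, where $g_j$ is a group of block $j$. Run $A_a$ on the sequence $r(g_1),\ldots,r(g_{i-1}),x$. Let $S(a,H,x)$ be the set of those $g_j$ whose item $r(g_j)$ lies in the bin chosen for $x$. The class of an item $x$ of block $i$ is the entire table $(a,H)\mapsto S(a,H,x)$. By induction on $i$, there is a constant number of possible tables. The actions are the sets $S$ of group names.

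Algorithm ${\cal A}_1$ keeps one packing for each dispatcher, see Figure~\ref{fig:1}. It distinguishes {\em regular\/} and {\em reserve\/} bins. A bin has {\em content\/} $S$ if it holds one item from each group of $S$ and no other items.

\begin{figure}[ht]
\fbox{\begin{minipage}{11.7cm}
{\bf Algorithm ${\cal A}_1$.} For each dispatcher, an item $x$ with action $S$ is placed as follows.
\begin{enumerate}
\item If $S=\emptyset$, put $x$ in a new regular bin.
\item If $S\neq\emptyset$ consists of groups of earlier blocks, and some regular bin with content $S$ has room for $x$, put $x$ there.
\item Otherwise $x$ {\em fails\/} and is put in a new reserve bin.
\end{enumerate}
\end{minipage}}
\caption{The algorithm ${\cal A}_1$}\label{fig:1}
\end{figure}

\begin{theorem}\label{th:sim}
Suppose that ${\cal A}$ uses at most $\rho\cdot\opt(\sigma)+o(n)$ bins on inputs with at most $n$ items, and that $\liminf_{n\to\infty}b(n)/n=0$. Then $\rho$ is attainable for \BPL.
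\end{theorem}

For the analysis, fix $\sigma$ and draw a sample $Y$. Let $G_i$ be the group drawn from block $i$, and let $H_i=(G_1,\ldots,G_{i-1})$. Let $Z$ be the least index for which $A_Z$ is best on $Y$. For a class $c$ of block $i$, let $p_c$ be the distribution of $S(Z,H_i,x)$, where $x$ is any size belonging to $c$. We consider the dispatcher that Lemma~\ref{lem:disp} provides for these distributions.

For a group $g$ of block $i$, let $v(S,g)$ be the number of its items that receive action $S$. We compare this number to
$$u(S,g)=B\cdot\Pr[\,G_i=g\ \text{ and }\ S(Z,H_i,r(g))=S\,].$$
Set $\delta(S,g)=|v(S,g)-u(S,g)|$ and $\Delta=\sum_{S,g}\delta(S,g)$. Let $Q$ be the constant number of pairs consisting of an action and a group name.

\begin{lemma}\label{lem:info}
We have $\Delta\le3\nu\sqrt{b/N}+Q\xi\nu$.
\end{lemma}
\begin{proof}
Let $I_i$ be the mutual information between $G_i$ and $(Z,H_i)$, measured in nats. The $G_i$ are independent, so $I_i=I(G_i;Z\mid H_i)$. By the chain rule, $\sum_iI_i$ is at most the entropy of $Z$ and hence at most $b$.

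Let $G_i'$ have the distribution of $G_i$ and be independent of $Y$. By Pinsker's inequality, the distributions of $(Z,H_i,G_i)$ and $(Z,H_i,G_i')$ have $\ell_1$-distance at most $\sqrt{2I_i}$. Applying the map $(a,H,g)\mapsto(S(a,H,r(g)),g)$ does not increase the distance. The first image gives $(S,g)$ probability $u(S,g)/B$. The second gives it probability $p_c(S)|g|/B$, where $g\subseteq c$, because $r(g)$ belongs to $c$. Therefore
$$\sum_{c}\sum_{g\subseteq c}\sum_S\big|u(S,g)-p_c(S)|g|\big|\le B\sum_i\sqrt{2I_i}\le B\sqrt{2Nb}\le3\nu\sqrt{b/N}.$$
The claim now follows from Lemma~\ref{lem:disp}. \done
\end{proof}

\begin{lemma}\label{lem:fail}
At most $2\Delta/\eta$ items fail.
\end{lemma}
\begin{proof}
If an item $x$ of class $c$ receives action $S$, then $p_c(S)>0$. So $S=S(a,H,x)$ for some $a$ and $H$. It follows that the groups of $S$ lie in distinct earlier blocks and that $x+\sum_{g\in S}r(g)\le1$. In particular $|S|<1/\eta$, and $x$ fits into every bin with content $S$.

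Let $f(S,g)$ be the number of items of $g$ that receive action $S$ and fail. Consider a nonempty set $S$ of groups from distinct blocks. Let $g$ be its latest group and $S'=S\setminus\{g\}$. Exactly $v(S',g)-f(S',g)$ regular bins obtain content $S$, and they do so before any item with action $S$ arrives. Hence
$$\sum_{g'}f(S,g')=\max\Big\{0,\ \sum_{g'}v(S,g')-v(S',g)+f(S',g)\Big\}.$$
In a run of $A_Z$ on $Y$, at most one item is added to a bin with content $S$. This can only happen if an item of $g$ was previously added to a bin with content $S'$. Taking expectations gives $\sum_{g'}u(S,g')\le u(S',g)$, and so
$$\sum_{g'}f(S,g')\le\sum_{g'}\delta(S,g')+\delta(S',g)+f(S',g).$$
Let $F_j$ and $\Delta_j$ be the sums of $f$ and $\delta$, respectively, over all pairs whose action has cardinality $j$. Since $(S',g)$ determines $S$, we get $F_j\le\Delta_j+\Delta_{j-1}+F_{j-1}$. Together with $F_0=0$ this yields $F_j\le2\Delta$. Finally, sum over $1\le j<1/\eta$. \done
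\end{proof}

\begin{proof}[of Theorem~\ref{th:sim}]
The number of regular bins is $\sum_gv(\emptyset,g)\le\sum_gu(\emptyset,g)+\Delta$. The last sum is $B$ times the expected cost of $A_Z$ on $Y$, and hence at most $\rho B\cdot\E[\opt(Y)]+B\cdot o(N)$. By Lemmas~\ref{lem:sample}, \ref{lem:info} and~\ref{lem:fail} the total cost is at most
$$\rho\cdot\opt(\sigma)+\nu\Big(O(\rho/N^{1/3})+\frac{o(N)}{N}+\frac9\eta\sqrt{b(N)/N}+\frac{3Q\xi}{\eta}\Big).$$
Choose a large $N$ for which $b(N)/N$ is small. This fixes $Q$. Then choose $\xi$ small. In this way the factor of $\nu$ becomes arbitrarily small. \done
\end{proof}

\section{An algorithm for \BPL\ with ratio 9/7}\label{sec:97}

We next develop an algorithm ${\cal A}_2$ that attains the ratio $9/7$. We begin with the idea. If sizes are rounded up to a fine grid, then a bin of an optimal packing may overflow, but it suffices to remove one item. This is affordable if the item has size at most $1/4$. Two kinds of bins need a different treatment: pairs consisting of an item above $1/2$ and an item above $1/4$, and triples with two items above $1/3$ and one above $1/4$.

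To form such combinations, ${\cal A}_2$ puts a guessed fraction of each class into separate bins and waits until the block is complete. At that point it knows the groups of these items. Some of the bins are then kept for partners from later blocks. The others are released for further items of about the same size.

\smallskip
{\bf Item classes:} Let $K\ge1/\eta^2$ be a multiple of $420$. The {\em nominal size\/} of an item $x$ is $s(x)=\lceil Kx\rceil/K$. The class of $x$ consists of its block number, its nominal size and the two sets
$$\{g: r(g)+x\le1\}\quad\text{and}\quad\{g:r(g)+x\le2/3\},$$
where $g$ ranges over the groups of earlier blocks. By induction on the blocks, the number of class names is constant. We write $s(c)$ for the nominal size in class $c$.

\smallskip
{\bf Definition of patterns:} A {\em pattern\/} describes the intended content of a bin. It may have a {\em head\/}, which is a group. It also has a multiset of {\em slots\/}, each of which is meant for one item of a specified class. There are four types.
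\begin{enumerate}[(P1)]
\item There is no head, and the nominal sizes of the slots sum to at most~1.
\item The head is $g\subseteq c$, and there are $j\ge0$ slots for $c$, where $(j+1)s(c)\le1$.
\item The head is $g$. There is one slot, for a class $c'$ of a later block whose sizes $x$ satisfy $r(g)+x\le1$.
\item The head is $g\subseteq c$. There is a slot for a class $c'$ of a later block whose sizes $x$ satisfy $r(g)+x\le2/3$. There is a second slot, for a class $c''\in\{c,c'\}$ with $s(c'')\le1/3$.
\end{enumerate}
These conditions can be read off the names of the classes and groups. So there is a constant number $R$ of possible patterns, and each describes a feasible bin. A slot for the class $c$ that contains the head is called {\em late\/}. Note that a late slot has room for any item of nominal size $s(c)$.

\smallskip
{\bf The algorithm family:} There are two actions, {\em head\/} and {\em slot\/}. Let $\xi>0$ be a small constant. A guess consists of a dispatcher and, for each pattern $\pi$, a multiple $k_\pi$ of $\lceil\xi\nu\rceil$ between $0$ and $\nu+2\lceil\xi\nu\rceil$. The number of guesses is constant, and ${\cal A}_2$ keeps one packing for each of them.

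Late slots become available only after the items they were meant for have arrived. These items therefore borrow from a {\em stock\/}, which the late slots refill. Let $\ell_c$ be the total number of late slots for $c$ when there are $k_\pi$ bins of each pattern $\pi$. The rules are given in Figure~\ref{fig:2}.

\begin{figure}[ht]
\fbox{\begin{minipage}{11.7cm}
{\bf Algorithm ${\cal A}_2$.} For each guess, proceed as follows.
\begin{enumerate}
\item Open $k_\pi$ bins for each pattern $\pi$ without a head. For each nominal size, open $B$ further bins, each providing one stock slot of that size.
\item Place an arriving item of class $c$ according to its action.\\
{\em Head:\/} Put it in a new bin.\\
{\em Slot:\/} Use a free slot for $c$ if there is one. Otherwise use a free stock slot of size $s(c)$, provided that one exists and fewer than $\ell_c$ items of $c$ have used the stock. Otherwise use a new reserve bin.
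\item At the end of a block, consider each of its groups $g$. Assign patterns with head $g$ to as many as possible of the bins opened by its items with action {\em head\/}, using pattern $\pi$ at most $k_\pi$ times. Add empty bins until each such $\pi$ is used exactly $k_\pi$ times. Move the late slots of these bins to the stock.
\end{enumerate}
\end{minipage}}
\caption{The algorithm ${\cal A}_2$}\label{fig:2}
\end{figure}

\begin{theorem}\label{th:97}
The ratio $9/7$ is attainable for \BPL.
\end{theorem}

The rest of this section contains the proof. Fix $\sigma$, and consider only the classes and groups that occur in it and the patterns formed from them. Let $a_{\pi c}$ be the number of slots for $c$ in $\pi$, plus one if the head of $\pi$ lies in $c$. Let $\Lambda$ be the optimal value of the following linear program in variables $z_\pi,q_c\ge0$.
\begin{align*}
\min\ \sum_\pi z_\pi\quad\text{subject to}\qquad
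\sum_\pi a_{\pi c}z_\pi&\ge|c| &&\text{for all }c,\\
\sum_{\pi\text{ with head }g}z_\pi&=q_c|g| &&\text{for all $c$ and }g\subseteq c.
\end{align*}
The equations express that all groups of a class supply heads at the same rate. Using one bin of type (P1) per item shows that $\Lambda\le\nu$.

\begin{lemma}\label{lem:exec}
The cost of ${\cal A}_2$ is at most $\Lambda+KB+2R\lceil\xi\nu\rceil+CN\xi\nu$.
\end{lemma}
\begin{proof}
Take an optimal solution. Let $k_\pi$ be the least multiple of $\lceil\xi\nu\rceil$ that is at least $z_\pi+\xi\nu$, and let $k_\pi=0$ for patterns that do not occur in the program. Use the dispatcher of Lemma~\ref{lem:disp} for $p_c(\text{\em head})=\min\{1,q_c\}$.

At most $q_c|g|+\xi\nu$ items of a group $g\subseteq c$ receive action {\em head\/}. There is at least one pattern with head $g$, so this number is at most the sum of $k_\pi$ over these patterns. Hence all bins opened by such items receive a pattern. Apart from reserve bins, the algorithm thus opens $\sum_\pi k_\pi+KB\le\Lambda+2R\lceil\xi\nu\rceil+KB$ bins.

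A class $c$ takes at most $\ell_c$ slots from the stock, and $\ell_c$ slots of the same size are added at the end of its block. So every block starts with at least $B$ free stock slots of each size, and no item finds the stock empty. All slots for $c$ that are not late exist when the block of $c$ starts. Including the late ones, there are at least $\sum_\pi a_{\pi c}z_\pi-q_c|c|\ge(1-q_c)|c|$ slots for $c$. At most $\max\{0,1-q_c\}|c|+N\xi\nu$ items of $c$ receive action {\em slot\/}. Hence at most $N\xi\nu$ of them need a reserve bin. \done
\end{proof}

We bound $\Lambda$ by duality. There are numbers $w_c\ge0$ and $\varphi_g\in\mathbb R$ with $\Lambda=\sum_c|c|w_c$ such that
\begin{align}
\sum_ca_{\pi c}w_c&\le\begin{cases}1&\text{if $\pi$ has no head,}\\ 1+\varphi_g&\text{if $\pi$ has head $g$,}\end{cases}\label{eq:pat}\\
\sum_{g\subseteq c}|g|\varphi_g&\le0\qquad\text{for every class }c.\label{eq:avg}
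\end{align}
From now on all items are items of $\sigma'$. For an item $x$ in a group $g\subseteq c$, let $w(x)=w_c$ be its {\em weight\/} and let $\varphi(x)=\varphi_g$. Functions on items are extended to sets by summation. The {\em excess\/} of a bin $X$ is $e=w(X)-1$.

\begin{lemma}\label{lem:excess}
(a) If $j$ divides $420$, then an item of size at most $1/j$ has weight at most $1/j$. (b) Every proper subset of a feasible bin has weight at most~1. In particular, the excess of the bin is at most the weight of any of its items.
\end{lemma}
\begin{proof}
In (a) the nominal size is at most $1/j$, so $j$ slots for the class of the item form a pattern (P1). In (b) the subset has at most $1/\eta$ items and total size at most $1-\eta$. Its nominal size is at most $1-\eta+1/(\eta K)\le1$, so it also yields a pattern (P1). In both cases apply~(\ref{eq:pat}). \done
\end{proof}

A bin may have weight well above $9/7$. We use~(\ref{eq:avg}) to shift weight among the items of a class. Call an item {\em large\/}, {\em medium\/}, {\em small\/} or {\em tiny\/} if its size lies in $(\frac12,1]$, $(\frac13,\frac12]$, $(\frac14,\frac13]$ or $(0,\frac14]$, respectively. All items of a class are of the same kind. For an item $x$ of weight $w$, and with the convention $1/0=\infty$, define
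$$\theta(x)=\begin{cases}
\min\{\frac12,\frac1{28y}\}&\text{if $x$ is large and } y:=1-w<\frac3{14},\\[2pt]
\max\{0,1-\frac2{7w}\}&\text{if $x$ is medium},\\[2pt]
\min\{\frac27,\frac1{126\alpha}\}&\text{if $x$ is small, where }\alpha:=\frac13-w,\\[2pt]
0&\text{otherwise.}\end{cases}$$
The {\em adjusted weight\/} of $x$ is $\hw(x)=w(x)-\theta(x)\varphi(x)$. Since $\theta$ is nonnegative and constant on each class, (\ref{eq:avg}) gives
\begin{equation}\label{eq:total}
\Lambda=w(\sigma')\le\hw(\sigma').
\end{equation}
Let $m=1,2,3$ for a large, medium or small item $x$, respectively, and put $d(x)=\theta(x)(1-mw(x))$. Put $d(x)=0$ for tiny items. Pattern (P2) with $m-1$ slots shows that $\varphi(x)\ge mw(x)-1$. Thus every item satisfies
\begin{equation}\label{eq:d}
\hw(x)\le w(x)+d(x).
\end{equation}

\begin{lemma}\label{lem:num}
The values $w$, $\theta$ and $d$ of an item satisfy the following bounds.
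\begin{enumerate}[(a)]
\item Large items: $d\le\min\{\frac y2,\frac1{28}\}$, and $d=0$ if $y\ge\frac3{14}$.
\item Medium items: $\theta\le\frac37$, \ $(1-\theta)w\le\frac27$, \ $w+d\le\frac12-\frac17(\frac12-w)\le\frac12$, \ and $d\le\min\{\frac3{50},\frac17-\frac{3w}{14}\}$.
\item Small items: $\alpha+\theta(\frac16-2\alpha)\ge\frac1{21}$, \ $(1-\theta)w\le\frac27$, \ $w+d\le\frac13$, \ and $d\le\frac1{42}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from $d=\theta y$. The first three bounds of (b) follow from $w\le\frac12$ and $d=2\theta(\frac12-w)$. If $d>0$, then
$$\textstyle d=\frac{11}7-2w-\frac2{7w}\le\frac{11}7-\frac4{\sqrt7}<\frac3{50}\qquad\text{and}\qquad\frac17-\frac{3w}{14}-d=\frac{(5w-2)^2}{14w}\ge0 .$$
In (c), the first expression equals $\frac1{21}+\frac{3\alpha}7$ if $\theta=\frac27$. Otherwise it equals $\alpha+\frac1{756\alpha}-\frac1{63}\ge\frac2{\sqrt{756}}-\frac1{63}>\frac1{18}$. Consequently $(1-\theta)w=\frac13-\alpha-\theta(\frac13-\alpha)\le\frac13-\frac1{21}=\frac27$. Finally, $d=3\alpha\theta\le\min\{\alpha,\frac1{42}\}$. \done
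\end{proof}

A bin is {\em critical\/} if it consists of a large item and one medium or small item, or of two medium items and one small item.

\begin{lemma}\label{lem:crit}
If $X$ is a feasible critical bin whose items come from different blocks, then $\hw(X)\le9/7$.
\end{lemma}
\begin{proof}
First let $X$ consist of a large item of weight $1-y$ and another item of weight $w$, so that $e=w-y$. Let $x$ be the earlier and $x'$ the later of the two items, and let $\theta=\theta(x)$. The size of $x'$ belongs to its class. Hence the group of $x$ and the class of $x'$ form a pattern (P3), and $\varphi(x)\ge e$. With~(\ref{eq:d}) we get
$$\hw(X)-1\le(1-\theta)(w-y)+d(x').$$
If $x'$ is large, then $d(x')\le y/2\le(1-\theta)y$, and the right-hand side is at most $(1-\theta)w\le\frac27$. If $x$ is large, then $w\le\frac12-d(x')$ and $d(x')\le\frac3{50}$. The right-hand side is then at most
$$\textstyle(1-\theta)(\frac12-y)+\theta d(x')\le\frac12-y-\theta(\frac{11}{25}-y).$$
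For $\theta=0$ we have $y\ge\frac3{14}$, and this is at most $\frac27$. For $\theta=\frac12$ it is at most $\frac7{25}<\frac27$. For $\theta=\frac1{28y}$ it equals $\frac{15}{28}-y-\frac{11}{700y}$, which is at most $\frac{15}{28}-\frac14=\frac27$ because $\frac{11}{700}>\frac1{64}$.

Now let $X$ consist of a small item $x_0$ of weight $\frac13-\alpha$ and medium items $x_1,x_2$ with $w(x_2)\le w(x_1)=\frac12-\beta$. Then $x_0+x_1<\frac23$. Take the group of the earlier of $x_0$ and $x_1$ as head, one slot for the class of the later one, and a second slot for the class of $x_0$. This is a pattern (P4). So the earlier item satisfies
$$\textstyle\varphi\ge2w(x_0)+w(x_1)-1=\frac16-2\alpha-\beta .$$
If $x_0$ is earlier, then Lemma~\ref{lem:num} and $\theta(x_0)\le\frac27$ give
$$\textstyle\hw(X)\le\frac13-\alpha-\theta(x_0)(\frac16-2\alpha-\beta)+2(\frac12-\frac\beta7)\le\frac43-\frac1{21}=\frac97 .$$
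If $x_1$ is earlier, write $\theta=\theta(x_1)\le\frac37$. Since $\varphi(x_1)\ge w(x_1)-\frac13-2\alpha$, we have
$$\textstyle\hw(x_1)\le(1-\theta)w(x_1)+\frac\theta3+2\theta\alpha\le\frac27+\frac17+\alpha .$$
Adding $\hw(x_0)\le\frac13-\alpha+\frac1{42}$ and $\hw(x_2)\le\frac12$ yields $\frac97$. \done
\end{proof}

\begin{lemma}\label{lem:noncrit}
If $X$ is a feasible bin that is not critical, then $\hw(X)\le9/7$.
\end{lemma}
\begin{proof}
By~(\ref{eq:d}) it suffices to show that $T:=e+d(X)=w(X)+d(X)-1$ is at most $\frac27$. We use Lemmas~\ref{lem:excess} and~\ref{lem:num} throughout. In particular, an item of size at most $1/j$, for $j\in\{4,5,6,7,12\}$, implies $e\le1/j$.

\smallskip
{\em Case 1: $X$ contains a large item, of weight $1-y$.} If this item is alone, then $T\le\frac1{28}$. Otherwise $X$ contains at most one medium or small item and, not being critical, at least one tiny item. If all other items are tiny, then $T\le\frac14+\frac1{28}=\frac27$. If there is a medium item, then the tiny items are smaller than $\frac16$, and $T\le\frac16+\frac1{28}+\frac3{50}<\frac27$. Suppose there is a small item. The large item and a tiny item form a proper subset of $X$, so the tiny item has weight at most $y$ and $e\le y$. If $y<\frac3{14}$, then $T\le\frac3{14}+\frac1{28}+\frac1{42}<\frac27$. Otherwise the large item has $d=0$, and $T\le\frac14+\frac1{42}<\frac27$.

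\smallskip
{\em Case 2: $X$ contains no large and no medium item.} Every item has $w+d\le\frac13$, and at most three items are small. If $|X|\le4$, it follows that $T\le\frac14$. Otherwise some item has size at most $\frac15$, and $T\le\frac15+\frac3{42}<\frac27$.

\smallskip
{\em Case 3: $X$ contains no large item and one medium item.} There are at most two small items. Suppose first that some item has size at most $\frac15$. With at most one small item we get $T\le\frac15+\frac3{50}+\frac1{42}<\frac27$. With two small items the tiny items are smaller than $\frac16$, and $T\le\frac16+\frac3{50}+\frac2{42}<\frac27$.

Now suppose that all sizes exceed $\frac15$. Then at most three items accompany the medium one. If there are at most two, then $T\le\frac12+\frac23-1=\frac16$. If there are three, their total size is less than $\frac23$, so each is smaller than $\frac4{15}$ and at most one is small. Together with a second copy of the heaviest of them, they have nominal size less than $\frac{14}{15}+\frac4K\le1$. By (P1) the three items weigh at most $\frac34$. Hence $T\le\frac12+\frac34+\frac1{42}-1<\frac27$.

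\smallskip
{\em Case 4: $X$ contains two medium items.} The other items have total size less than $\frac13$. If there is at most one of them, it is tiny because $X$ is not critical, and $T\le\frac14$. So let there be at least two. If one of them is small, then the remaining ones are smaller than $\frac1{12}$, and $T\le\frac1{12}+\frac6{50}+\frac1{42}<\frac27$. If all are tiny and one has size at most $\frac17$, then $T\le\frac17+\frac6{50}<\frac27$.

Otherwise there are exactly two, one smaller than $\frac16$ and the other smaller than $\frac13-\frac17<\frac15$. Let $W$ be the total weight of the two medium items. Then $e\le\frac16$, and also $e\le W+\frac16+\frac15-1=W-\frac{19}{30}$. A convex combination of these bounds and the last bound of Lemma~\ref{lem:num}(b) give
$$\textstyle T\le\frac{11}{14}\cdot\frac16+\frac3{14}\big(W-\frac{19}{30}\big)+\frac27-\frac3{14}W=\frac27-\frac1{210}.$$
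This completes the case analysis. \done
\end{proof}

\begin{proof}[of Theorem~\ref{th:97}]
Consider the packing of $\sigma'$ given by Lemma~\ref{lem:sample}. By Lemmas~\ref{lem:crit} and~\ref{lem:noncrit}, each of its bins has adjusted weight at most $9/7$. So~(\ref{eq:total}) yields $\Lambda\le\frac97\opt(\sigma)+O(\nu/N^{1/3})$. By Lemma~\ref{lem:exec} the cost of ${\cal A}_2$ is at most
$$\textstyle\frac97\opt(\sigma)+O(\nu/N^{1/3})+2K\nu/N+2R\lceil\xi\nu\rceil+CN\xi\nu .$$
The number $K$ depends only on $\eta$. Choose $N$ large, which fixes $C$ and $R$. Then choose $\xi$ small and finally $\nu_0$ large. The error terms become an arbitrarily small fraction of $\nu$. \done
\end{proof}

\section{Algorithms for \BPP}\label{sec:bpp}

We now return to inputs of unknown length with arbitrary item sizes. The first corollary proves the conjecture of Boyar et al.~\cite{BKLL}, since $9/7<4/3$.

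\begin{corollary}\label{cor:97}
For any $\eps>0$ there is a $(9/7+\eps)$-competitive algorithm for \BPP\ whose number of packings depends only on $\eps$. Hence this ratio can be achieved with a constant number of advice bits.
\end{corollary}
\begin{proof}
Combine Theorems~\ref{th:red} and~\ref{th:97}. The advice is the index of a best packing. \done
\end{proof}

Let $\rho^*$ be the infimum of the competitive ratios that can be achieved with a constant number of packings.

\begin{corollary}\label{cor:thr}
If some algorithm with $o(n)$ advice bits is $\rho$-competitive, then for any $\eps>0$ some algorithm with $O(1)$ advice bits is $(\rho+\eps)$-competitive. Every algorithm with a competitive ratio smaller than $\rho^*$ has advice complexity $\Omega(n)$.
\end{corollary}
\begin{proof}
Theorems~\ref{th:red} and~\ref{th:sim} give the first statement, even under the weaker assumption $\liminf b(n)/n=0$. If this assumption held for an algorithm with ratio $\rho<\rho^*$, then a choice of $\eps<\rho^*-\rho$ would contradict the definition of $\rho^*$. \done
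\end{proof}

\section{Lower bound}\label{sec:lb}

As in~\cite{BKLL}, we hide information by repeatedly halving an interval of sizes. As in~\cite{Mi}, we use biased choices and a martingale bound. The new feature is that medium and large items alternate and are drawn from the same shrinking interval. The algorithm is then uncertain about items of both kinds.

\begin{theorem}\label{th:lb}
Every deterministic online algorithm with a competitive ratio smaller than $\rho_0=(1+\sqrt2)/2$ has advice complexity $\Omega(n)$. In particular, $\rho^*\ge\rho_0$.
\end{theorem}
\begin{proof}
We construct a random sequence of $2n$ items. Start with the interval $(\frac13,\frac12)$. In step $t$, let $p_t$ be the midpoint of the current interval. If $t$ is odd, a medium item of size $p_t$ arrives. If $t$ is even, a large item of size $1-p_t$ arrives. The item is then independently labeled {\em good\/} or {\em bad\/}. A medium item is good with probability $q=2-\sqrt2$, and a large item is good with probability $1-q$. After a good medium item or a bad large item we continue with the open upper half of the interval. Otherwise we continue with the open lower half.

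A bin holds at most two items, and at most one of them is large. A medium item $p_s$ and a large item $1-p_t$ fit together if and only if $p_s\le p_t$. By construction, this is the case if and only if the earlier of the two is good.

We first bound the optimum. Pair each bad item with an earlier, unpaired good item of the other kind whenever there is one. Let $V_t$ be the number of good medium items minus the number of bad large items after $t$ steps. At most $3\max_t|V_t|$ items of these two types remain unpaired. Both types have probability $q$, so $V_{2j}$ is a sum of $j$ independent variables with mean~0 and variance at most $\frac12$. By Kolmogorov's inequality, $\max_t|V_t|\le2\sqrt n+1$ with probability at least $\frac78$. The same argument applies to good large and bad medium items. Hence $\opt(\sigma)\le n+O(\sqrt n)$ with probability at least $\frac34$.

Next consider a deterministic online algorithm without advice. Give medium items the weight $a=\sqrt2/4$ and large items the weight $a+\frac12$. The total weight is $\rho_0n$. Define
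$$U_t=\begin{cases}2a+\frac12&\text{if item $t$ is good,}\\ 2a&\text{if item $t$ is bad and medium,}\\ a+\frac12&\text{if item $t$ is bad and large.}\end{cases}$$
If item $t$ opens a bin, then the final weight of that bin is at most $U_t$. For a medium item $\E[U_t]=2a+q/2=1$, and for a large item $\E[U_t]=a+\frac12+(1-q)a=1$. Also $|U_t-1|\le\frac12$.

Let $O_t\in\{0,1\}$ indicate whether item $t$ opens a bin. This is determined by the labels of the first $t-1$ items. Thus the partial sums of $M=\sum_{t=1}^{2n}O_t(U_t-1)$ form a martingale, and Azuma's inequality gives $\Pr[M\ge\eps n]\le\exp(-\eps^2n)$ for any $\eps>0$. Since $\rho_0n\le\sum_tO_tU_t$, the algorithm uses at least $\rho_0n-M$ bins.

Finally, consider a $\rho$-competitive algorithm with advice, where $\rho<\rho_0$, and let $\eps=(\rho_0-\rho)/2$. Suppose that $b(2n)\le\eps^2n$. On our sequences, the algorithm acts like one of at most $2^{\eps^2n}$ algorithms without advice. With probability at least $1-2^{\eps^2n}\exp(-\eps^2n)$, all of them use more than $(\rho_0-\eps)n=(\rho+\eps)n$ bins. For large $n$ this probability exceeds $\frac14$. So there is a sequence with $\opt(\sigma)\le n+O(\sqrt n)$ on which the algorithm uses more than $(\rho+\eps)n$ bins. For large $n$ this contradicts $\rho$-competitiveness. Hence $b(2n)>\eps^2n$ for all sufficiently large $n$, and the theorem follows because $b$ is non-decreasing. \done
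\end{proof}

\end{document}
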